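# Bipartite entanglement of logically mixed states in unresolvable spin ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuo and Lau evaluated the entanglement of formation of an unresolvable spin ensemble whose total angular momentum $J$ is definite and whose collective state is pure. We treat mixed collective states. For every permutationally invariant state of $N$ spins and every bipartition, we prove a computable lower bound on the entanglement cost. For mixtures of spin coherent states with definite $J$, it fixes both the cost and the entanglement of formation up to a universal constant. When the smaller part has $n$ spins and $1\ll J\ll n$, we obtain the entanglement of formation of these mixtures with vanishing error: it is $\frac12\ln[\pi e^{1-\gamma}n(N-n)/(2NJ)]$, where $\gamma$ is Euler's constant. Asymptotically, no permutationally invariant state with the same $J$ has less. The proof determines the minimum output entropy of generic Clebsch–Gordan channels at large spin. Unlike logically pure states, these states can have an unbounded gap between entanglement cost and distillable entanglement.

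## I. Introduction

Spin ensembles in solids, traps and vapors are usually driven and read out collectively. Their states are then permutationally invariant (PI) [1]. A PI state is specified by a distribution of the total angular momentum $J$ and by one spin-$J$ density matrix, the *logical state*, for each $J$.

Kuo and Lau [2] computed the entanglement of formation $E_F$ when $J$ is definite and the logical state is pure. Such a state is a mixture of pure states that local measurements can identify without disturbance, a mechanism that goes back to Refs. [3,4]. The mechanism fails as soon as collective noise or a finite temperature mixes the logical state. For that case, Ref. [2] gives only an upper bound.

Other exact results do not fill this gap. Those on symmetry-enforced entanglement concern the singlet sector, where the logical state is automatically pure [4–6]. If one party holds a single qubit, $E_F$ is known for rotationally invariant states [7] and always equals the entanglement cost [8]. Gaussian states have recently been solved [9], but in the bosonic approximation a definite $J$ corresponds to a Fock state.

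The obstacle is to find the least entangled vector of total spin $J$ in a product of two spins $j_1$ and $j_2$. Lieb and Solovej [10] proved that coherent states are optimal when $J=j_1+j_2$ or $J=|j_1-j_2|$. Aschieri, Ruba and Solovej [11] reduced the case $J^2\ll j_1$ to a classical minimization, which they left open, and found that coherent states do not minimize the output entropy of every SU(2)-covariant channel. Large ensembles require generic triples $(J,j_1,j_2)$.

Here we solve this minimization up to a universal constant for all triples and any number of copies, and with vanishing error for generic large triples. The consequences for ensembles are Eqs. (11), (12) and (20)–(22).

Section II reduces a PI state to two-spin blocks. Section III derives the bounds that hold at every size, and Sec. IV derives the exact limit. Section V treats thermal and depolarized states, and Sec. VI concludes. The angular-momentum estimates are proved in the appendices.

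Logarithms are natural, so division by $\ln2$ gives ebits. We write $a\lesssim b$ if $a/b$ is bounded by a universal constant, and $a\asymp b$ if also $b\lesssim a$.

## II. Permutationally invariant states

### A. Definition

Let $V_J$ be the spin-$J$ space. A PI state of $N$ spin-1/2 particles has the form

$$\rho=\bigoplus_Jp_J\,\omega_J\otimes\frac{\mathbb 1}{d_N^J},\qquad d_N^J=\frac{2J+1}{N+1}\binom{N+1}{N/2+J+1},\tag{1}$$

where $\omega_J$ is a state on $V_J$.

A spin coherent state $|\Omega\rangle$ is a rotation of $|J,J\rangle$. We call $\omega_J$ a *coherent mixture* if it is a convex combination of such states. Coherent mixtures include a neighborhood of the maximally mixed logical state [12], so they form a set of full dimension. For $J<N/2$, coherent states are entangled states of the constituent spins.

### B. Local block structure

Split the ensemble into $n\le N/2$ and $N-n$ spins, and label the pair of local angular momenta by $b=(j_1,j_2)$. Since $\rho$ is proportional to the identity on each multiplicity space,

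$$\rho=\bigoplus_bP(b)\,\tau_b\otimes\frac{\mathbb 1}{d_n^{j_1}}\otimes\frac{\mathbb 1}{d_{N-n}^{j_2}},\qquad\tau_b=\bigoplus_JP(J|b)\,\omega_J .\tag{2}$$

Here $\tau_b$ acts on $V_{j_1}\otimes V_{j_2}$ and $P(J,b)=p_Jw_J(b)$. The weight is $w_J(b)=d_n^{j_1}d_{N-n}^{j_2}/d_N^J$ if the triangle rule holds, and zero otherwise.

For a triple $(J,j_1,j_2)$, set $A=2J+1$, $B=2j_1+1$, $C=2j_2+1$, and

$$\begin{gathered}\Pi=(A+B+C)(B+C-A)(A+C-B)(A+B-C),\\ \kappa=\frac{\Pi}{ABC},\qquad h^2=\frac{\Pi}{16A^2},\qquad\sigma^2=\frac{h^2}{A}=\frac{\kappa BC}{16A^2}.\end{gathered}\tag{3}$$

The triangle with sides $A/2,B/2,C/2$ has height $h$ over the side $A/2$. Its other two sides have signed projections $z_1,z_2$ on that side, so

$$z_1+z_2=A/2,\qquad h^2=B^2/4-z_1^2=C^2/4-z_2^2 .$$

Each factor of $\Pi$ is at least 1, and $\kappa$ is comparable to the smallest factor. In particular $\kappa\lesssim\min(A,B,C)$.

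We call a sequence of triples *regular* if $\kappa\to\infty$, $\sigma\to\infty$, and all three angles stay away from $\pi/2$.

## III. Quantification of entanglement at every size

### A. Entanglement of formation and entanglement cost

We regard $\psi\in V_{j_1}\otimes V_{j_2}$ as a $B\times C$ matrix $\Psi$ with Schatten norms $\|\Psi\|_p$. Its reduced state is $\rho_1=\Psi\Psi^\dagger$, and its entanglement is $E(\psi)=-\operatorname{Tr}\rho_1\ln\rho_1$.

The entanglement of formation is the smallest average of $E$ over pure-state decompositions. The entanglement cost is $E_C(\rho)=\lim_kE_F(\rho^{\otimes k})/k\le E_F(\rho)$ [13].

The label $b$ can be measured locally without changing $\rho$. Convexity and monotonicity under local operations therefore give, as in Ref. [2],

$$E_F(\rho)=\sum_bP(b)E_F(\tau_b),\tag{4}$$

and likewise for $\rho^{\otimes k}$. For the logical state $|J,J\rangle$ every block is pure, and Eq. (4) is the Kuo–Lau value

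$$E_J=-\sum_bw_J(b)\sum_m\pi_b(m)\ln\pi_b(m),\qquad\pi_b(m)=\langle j_1,m;j_2,J-m|J,J\rangle^2 .\tag{5}$$

### B. Proof of the lower bound

Let $T_q^L$ be the orthonormal spherical tensor operators on $V_J$, and let $P_L$ project operators onto rank $L$. Tracing out spin $j_2$ maps $T_q^L$ to $\lambda_L$ times the corresponding operator on $V_{j_1}$, where [14]

$$\lambda_L^2=A^2\begin{Bmatrix}J&j_1&j_2\\j_1&J&L\end{Bmatrix}^2 .$$

Thus $\operatorname{Tr}\rho_1^2=\sum_L\lambda_L^2\|P_L\hat\psi\|_2^2$ for $\psi\in V_J$, with $\hat\psi=|\psi\rangle\langle\psi|$. Define

$$\Gamma(J,b)=\min_{t\ge0}\Big[t+\sum_L\frac{2L+1}{A}(\lambda_L^2-t)_+\Big].\tag{6}$$

Appendix A proves that, for every triple,

$$\Gamma\lesssim\frac1{1+\sigma}.\tag{7}$$

We first show that $\Gamma$ bounds the purity multiplicatively. (Additive entropy bounds from the singular values of a channel also appear in Ref. [15].) Take a unit vector $\psi\in V_{J_1}\otimes\cdots\otimes V_{J_k}$, with factor $i$ embedded in block $b_i$. Let $I$ be a subset of the factors and $\hat\psi_I$ the corresponding marginal. Fix ranks $L_i$ for $i\in I$, and put $T_{\mathbf q}=\bigotimes_{i\in I}T_{q_i}^{L_i}$. Then

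$$\Big\|\Big(\prod_{i\in I}P_{L_i}\Big)\hat\psi\Big\|_2^2=\sum_{\mathbf q}\operatorname{Tr}\big(T_{\mathbf q}\hat\psi_IT_{\mathbf q}^\dagger\hat\psi_I\big)\le\prod_{i\in I}\frac{2L_i+1}{A_i}.\tag{8}$$

The equality holds because $\hat\psi$ is pure. The inequality uses $\hat\psi_I\le\mathbb 1$ and $\sum_qT_q^{L\dagger}T_q^L=(2L+1)/A$.

In the expression for the purity, insert $\lambda_L^2\le t+(\lambda_L^2-t)_+$ for each factor and expand the product. On factors carrying $t$, the projections $P_L$ sum to the identity. Equation (8) handles the remaining factors, so

$$\|\Psi\|_4^4=\operatorname{Tr}\rho_1^2\le\prod_i\Gamma(J_i,b_i)\equiv\Gamma_{\mathbf J}.\tag{9}$$

A decomposition of $\tau_{b_1}\otimes\cdots\otimes\tau_{b_k}$ may also superpose different strings $\mathbf J=(J_1,\dots,J_k)$. We handle this by differentiating an interpolation inequality, following Hirschman [16].

Write a unit vector in the support as an orthogonal sum $\Psi=\sum_{\mathbf J}\Psi_{\mathbf J}$. With $q_{\mathbf J}=\prod_iP(J_i|b_i)$, set

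$$\Psi(z)=\sum_{\mathbf J}\big(q_{\mathbf J}^{1/2}\Gamma_{\mathbf J}^{-1/4}\big)^z\Psi_{\mathbf J}.$$

For $\operatorname{Re}z=0$ we have $\|\Psi(z)\|_2=1$. For $\operatorname{Re}z=1$, Eq. (9) and the Cauchy–Schwarz inequality give

$$\|\Psi(z)\|_4\le\sum_{\mathbf J}q_{\mathbf J}^{1/2}\|\Psi_{\mathbf J}\|_2\le1 .$$

The three-lines theorem for Schatten norms yields $\|\Psi(z)\|_p\le1$ for $0\le z\le1$ and $1/p=1/2-z/4$, with equality at $z=0$. The derivative of $\ln\|\Psi\|_p$ with respect to $1/p$ at $p=2$ is $E(\psi)$. Differentiating at $z=0$ therefore gives

$$E(\psi)\ge\sum_{\mathbf J}\|\Psi_{\mathbf J}\|_2^2\ln\big(q_{\mathbf J}^2/\Gamma_{\mathbf J}\big).$$

In any decomposition, $\|\Psi_{\mathbf J}\|_2^2$ averages to $q_{\mathbf J}$. We apply Eq. (4) to $\rho^{\otimes k}$ and divide by $k$:

$$E_C(\rho)\ge-\sum_{J,b}P(J,b)\ln\Gamma(J,b)-2H(J|b).\tag{10}$$

Here $H(J|b)$ is the conditional Shannon entropy. This bound contains no unspecified constant and involves only polynomially many $6j$ symbols.

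### C. Formula for the entanglement up to a constant

Appendix B shows that $E(|J,J\rangle)\le\ln(1+\sigma)+O(1)$ in every block. Together with Eqs. (7) and (10), this gives our first main result. *There is a universal constant $c$ such that every PI state, for all $N$ and $n$, obeys*

$$E_F(\rho)\ge E_C(\rho)\ge\sum_Jp_JE_J-2H(J|b)-c.\tag{11}$$

Collective rotations are local unitaries, so all coherent states are equally entangled. By convexity, *if every $\omega_J$ is a coherent mixture, then also*

$$E_F(\rho)\le\sum_Jp_JE_J.\tag{12}$$

For definite $J$ we have $H(J|b)=0$, so both measures lie in $[E_J-c,E_J]$.

Neither correction in Eq. (11) can simply be dropped.

- The state $\mathbb 1/2^N$ is separable, while for even splitting its value of $\sum_Jp_JE_J$ diverges by Eq. (21) below. A term accounting for uncertainty in $J$ is therefore needed.
- For $J=1$ and $j_1=j_2\to\infty$, the Schmidt distributions of $|1,0\rangle$ and $|1,1\rangle$ scale to $\frac32x^2$ and $\frac34(1-x^2)$ on $[-1,1]$. The first has less entropy, by $1-\ln2$. Hence $c>0$.

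## IV. Exact quantification at large angular momentum

In Secs. IV A and IV B, all limits are taken along a regular sequence. Appendix A proves that, with the spins labeled so that $B\ge C$,

$$\sigma\lambda_L^2\lesssim\frac{\sqrt A}{2L+1}+o(1)\quad\text{uniformly in }L.\tag{13}$$

The Schmidt rank diverges, so we need a version of the entropy whose continuity is independent of dimension. For $\epsilon>0$, define

$$F_\epsilon(\rho_1)=-\operatorname{Tr}\rho_1\ln(\epsilon+\sigma\rho_1).$$

This functional is concave, and Jensen's inequality gives

$$-\ln(\epsilon+\sigma\operatorname{Tr}\rho_1^2)\le F_\epsilon(\rho_1)\le E(\psi)-\ln\sigma.\tag{14}$$

The derivative of $t\ln(1+t/\epsilon)$ lies in $[0,2t/\epsilon]$. The Hoffman–Wielandt inequality then gives

$$|F_\epsilon(\rho_1)-F_\epsilon(\rho_1')|\le\frac\sigma\epsilon\big(\|\rho_1\|_2+\|\rho_1'\|_2\big)\|\rho_1-\rho_1'\|_2 .\tag{15}$$

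Equations (7) and (9) say that

$$\sigma^{1/4}\|\Psi\|_4\lesssim\|\psi\|\qquad(\psi\in V_J).\tag{16}$$

So $F_\epsilon$ is Lipschitz on unit vectors $\psi$, uniformly along the sequence.

### A. States near a pole

Let $\psi=\sum_{r=0}^K\phi_r|J,J-r\rangle$ with $K$ and $\phi$ fixed. Appendix B shows that the Clebsch–Gordan (CG) coefficients converge to Hermite functions:

$$\sqrt\sigma\,(-1)^{j_1-m}\langle j_1,m;j_2,J-r-m|J,J-r\rangle\to u_r(x)=\frac{\mathrm{He}_r(x)e^{-x^2/4}}{(2\pi)^{1/4}\sqrt{r!}},\tag{17}$$

where $x=(m-z_1)/\sigma$. The convergence is uniform in $m$, and the left side is bounded by $c_re^{-|x|/4}$.

Up to local unitaries, $\sqrt\sigma\,\Psi$ is thus a bounded band matrix whose $r$th diagonal is asymptotically $\phi_ru_r(x)$. Define

$$Q_\phi(x,\theta)=\Big|\sum_r\phi_re^{ir\theta}u_r(x)\Big|^2,\qquad\mathcal S(\phi)=-\int Q_\phi\ln Q_\phi,$$

where integrals are over $dx\,d\theta/2\pi$.

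We now use the moment argument of Szegő's theorem. In $\sigma^{-1}\operatorname{Tr}(\sigma\rho_1)^k$, only products of diagonals with zero net shift contribute. Each gives a Riemann sum of mesh $1/\sigma$, and together they converge to $\int Q_\phi^k$. Polynomial approximation then yields

$$F_\epsilon(\rho_1)\to-\int Q_\phi\ln(\epsilon+Q_\phi).\tag{18}$$

We need two extensions of Eq. (18).

First, Appendix B gives $\|\Psi\|_1\le c_K\sqrt{1+\sigma}$. Since $\ln(1+t)\le\sqrt t$,

$$0\le E(\psi)-\ln\sigma-F_\epsilon(\rho_1)\le\sqrt{\epsilon/\sigma}\,\|\Psi\|_1\lesssim c_K\sqrt\epsilon .$$

Hence $E(\psi)-\ln\sigma\to\mathcal S(\phi)$, uniformly in $\phi$ at fixed $K$. For the coherent state, $Q_\phi$ is the standard normal density and the limit is $\mathcal S_0=\frac12\ln(2\pi e)$.

Second, the limit of Eq. (16) is $\int Q_\phi^2\lesssim\|\phi\|^4$. Both sides of Eq. (18) are therefore uniformly Lipschitz in $\phi$. So Eq. (18) holds whenever the coefficients of $\psi$ converge in norm to a unit vector $\phi\in\ell^2$. As $\epsilon\downarrow0$, its right side increases to $\mathcal S(\phi)\in(-\infty,\infty]$.

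The wave functions at angles $\theta$ and $\theta+\pi/2$ are Fourier transforms of each other. The entropic uncertainty relation [16] states that, in our normalization, their differential entropies add up to at least $\ln(2\pi e)$ whenever the sum is defined. It is defined for almost every $\theta$, because $\int Q_\phi^2<\infty$. Averaging over $\theta$ gives $\mathcal S(\phi)\ge\mathcal S_0$.

### B. Proof that coherent states are optimal

We now allow arbitrary vectors, including those spread over the whole sphere, and prove

$$\min_{\psi\in V_J}E(\psi)=\tfrac12\ln(2\pi e\sigma^2)+o(1).\tag{19}$$

The upper bound was just established. The lower bound follows the concentration-compactness strategy of Lions [17], with Eq. (16) in the role of Sogge's $L^4$ bound for spherical harmonics [18]. It has three steps.

*Low entanglement forces concentration.* Let $\mu(\psi)=\max_\Omega|\langle\Omega|\psi\rangle|^2$. With the normalized measure on the sphere, the multipole expansion of the coherent-state projector [14] gives

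$$\mu(\psi)\ge A\int d\Omega\,|\langle\Omega|\psi\rangle|^4=\sum_L\|P_L\hat\psi\|_2^2\prod_{i=1}^L\frac{A-i}{A+i}.$$

Fix $R\ge1$. For $L\le R\sqrt A$, the product is at least $e^{-R^2}-o(1)$.

Insert Eq. (13) in the purity, which is the same for both parties, and split the sum at $\sqrt A/R$ and $R\sqrt A$. Use Eq. (8) in the lowest range, the last display in the middle range, and $\sum_L\|P_L\hat\psi\|_2^2=1$ in the highest range. This gives the *concentration bound*

$$\sigma\operatorname{Tr}\rho_1^2\lesssim R^{-1}+Re^{R^2}\mu(\psi)+o(1).$$

In particular, $\mu\to0$ implies $\sigma\operatorname{Tr}\rho_1^2\to0$.

*A concentrated part does not interfere with the rest.* Suppose the coefficients of $\psi'$ converge in $\ell^2$. Suppose also that $\|\psi''\|\le1$ and that $\psi''$ is supported on $M<J-K$, with $K\to\infty$. We claim that $\sqrt\sigma\|\Psi'\Psi''^\dagger\|_2\to0$.

By Eq. (16) and Hölder's inequality, it suffices to take $\psi'=|J,J-r\rangle$ with $r$ fixed. Let $\pi_M$ be the distribution of $m_2$ in $|J,M\rangle$. Since $\Psi'^\dagger\Psi'$ is diagonal,

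$$\sigma\|\Psi'\Psi''^\dagger\|_2^2=\sum_M|\psi''_M|^2\;\sigma\sum_{m_2}\pi_{J-r}(m_2)\pi_M(m_2).$$

Choose the $M<J-K$ that maximizes the inner sum. Along a subsequence, one of two cases holds.

- $J+M\to\infty$. The binomial formula for $|\langle\Omega|J,M\rangle|^2$ gives $\mu\lesssim(J-|M|)^{-1/2}\to0$. Hence $\sigma\sum\pi_M^2\to0$, and Cauchy–Schwarz proves the claim.
- $J+M$ is constant. By Eq. (17) and spin-flip symmetry, the two distributions have exponential envelopes of width $O(\sigma)$ centered at $z_2$ and $-z_2$. Regularity bounds $|z_2|/h$ below, and $h/\sigma=\sqrt A\to\infty$. The envelopes separate, which again proves the claim.

*Extraction of the concentrated part.* For unit vectors $\psi$ given along any subsequence, put $F[\psi]=\sup_\epsilon\limsup F_\epsilon(\rho_1)$. Passing to a further subsequence cannot increase it. Let $F_{\min}$ be the infimum over all such sequences, which is finite by Eqs. (14) and (16). By Eq. (14), it suffices to show $F_{\min}\ge\mathcal S_0$.

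Suppose instead that $F_{\min}<\mathcal S_0$, and take any sequence with $F[\psi]<\mathcal S_0$. Equation (14) gives $\liminf\sigma\operatorname{Tr}\rho_1^2\ge e^{-\mathcal S_0}$. The concentration bound then gives $\liminf\mu\ge a_0$ for a universal $a_0>0$.

Rotate $\psi$ so that $\mu$ is attained at $|J,J\rangle$. Along a subsequence, $\langle J,J-r|\psi\rangle\to\sqrt a\,\phi_r$ for every $r$, with $\|\phi\|=1$ and $a_0\le a\le1$. Let $K\to\infty$ so slowly that the projection $\psi'$ of $\psi$ onto $r\le K$ converges in norm to $\sqrt a\,\phi$. Put $\psi''=\psi-\psi'$.

Let $\rho_1'$ and $\rho_1''$ be the normalized reduced states of the two parts. The previous step gives

$$\sqrt\sigma\,\|\rho_1-a\rho_1'-(1-a)\rho_1''\|_2\to0,$$

where the last term is absent if $a=1$. Equation (15), concavity and Eq. (18) now imply

$$F[\psi]\ge a\,\mathcal S(\phi)+(1-a)F_{\min}\ge a_0\mathcal S_0+(1-a_0)F_{\min}.$$

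Letting $F[\psi]$ approach $F_{\min}$ gives $F_{\min}\ge\mathcal S_0$, a contradiction. This proves Eq. (19).

### C. Formula for the entanglement of formation

Consider an ensemble with definite $J$ in the limit $J\to\infty$, $J/n\to0$. Put $\nu=n(N-n)/(4N)$, and draw $b$ from $w_J$.

Appendix C shows that these random triples can be realized, along subsequences, so that almost surely they are regular and $h^2/\nu\to g_x^2+g_y^2$. Here $\mathbf g$ is a standard Gaussian vector in $\mathbb R^3$. It also shows that $\ln(1+\sigma)-\frac12\ln(\nu/A)$ is uniformly integrable.

In every block, the minimum of $E$ is within a constant of $\ln(1+\sigma)$. At fixed $K$, so is the entanglement of any state of Sec. IV A. We may therefore average the blockwise limits in Eq. (4). The mean of $\ln(g_x^2+g_y^2)$ is $\ln2-\gamma$, so Eq. (19) averages to

$$\mathcal E=\frac12\ln\!\left[\frac{\pi e^{1-\gamma}\,n(N-n)}{2NJ}\right].$$

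This gives our second main result. *Uniformly over all logical states $\omega_J$,*

$$E_F(\rho)\ge\mathcal E-o(1).\tag{20}$$

*Uniformly over all coherent mixtures,*

$$E_F(\rho)=\mathcal E+o(1).\tag{21}$$

*If $\omega_J$ is any fixed density matrix $\omega$ on the levels $|J,J-r\rangle$, $0\le r\le K$, then*

$$E_F(\rho)=\mathcal E+\min_{\sum_iq_i|\phi_i\rangle\langle\phi_i|=\omega}\sum_iq_i\big[\mathcal S(\phi_i)-\mathcal S_0\big]+o(1).\tag{22}$$

Equation (22) follows from the uniform convergence in Sec. IV A, which passes to the minimum over decompositions. It covers mixed states that need not be coherent mixtures. The correction is a property of one oscillator and does not depend on $N$, $n$ or $J$.

## V. Thermal and depolarized states

### A. Entanglement vs. temperature

Collective coupling to a thermal bath conserves $J$ and produces $\omega_J\propto e^{-\beta\hat J_z}$. This is a coherent mixture: the identity is one, and $e^{-\beta\hat J_z/2}$ maps coherent states to multiples of coherent states. By Eq. (21), $E_F$ is asymptotically independent of temperature, all the way to $\beta=0$.

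At $\beta=0$, the upper bound of Ref. [2], evaluated in the magnetization basis, averages over all $|J,M\rangle$. The concentration bound gives $E(|J,M\rangle)-\ln\sigma\to\infty$ whenever $J-|M|\to\infty$, which covers all but a vanishing fraction of $M$. By Fatou's lemma, that upper bound exceeds the true $E_F$ by a diverging amount.

### B. Formation vs. distillation

A logically pure state has distillable entanglement $E_D=E_F$, because the parties can identify the block and distill from it [3]. Consider instead $\omega_J=\mathbb 1/A$ with $1\ll J\ll n^{1/4}$.

Each block has coherent information $\ln(B/A)$. The hashing inequality [19] therefore gives $E_D\ge\sum_bw_J(b)\ln(B/A)$.

For the converse, $E_D$ is at most the relative entropy to any separable state [20]. In each block, take the average of $|j_1,j_1\rangle|j_2,-j_2\rangle$ over collective rotations. With $s=j_1+j_2$, its weight on $V_J$ is [14]

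$$t=\frac{A\,(2j_1)!\,(2j_2)!}{(s-J)!\,(s+J+1)!},$$

and the relative entropy is $-\ln t$. We have $s+J+1\le A+B$ and $(2j_1)!(2j_2)!\ge(s!)^2$. Moreover, $\ln[(s-J)!(s+J)!/(s!)^2]\lesssim J^2/s$ and $s\ge B/4$. Hence

$$-\ln t\le\ln(B/A)+O(A^2/B).$$

By Appendix C, the mean of $1/B$ is $O(\nu^{-1/2})$, so the two bounds meet. The same appendix shows that the mean of $\ln[B^2/(4\nu)]$ tends to that of $\ln|\mathbf g|^2$, which is $2-\gamma-\ln2$. Therefore

$$E_D=\frac12\ln\frac{e^{2-\gamma}n(N-n)}{8NJ^2}+o(1),\qquad E_F-E_D=\frac12\ln\frac{4\pi J}{e}+o(1).\tag{23}$$

Equation (11) then gives $E_C-E_D=\frac12\ln J+O(1)$. Preparing many copies jointly does not remove the gap.

## VI. Conclusions

We have extended the quantification of entanglement in unresolvable ensembles beyond logically pure states. The lower bound (11) holds for every PI state. For coherent mixtures with definite $J$, it determines the entanglement cost within a universal constant at every size. For $1\ll J\ll n$, Eqs. (21) and (22) give the entanglement of formation with vanishing error, including its constant term.

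The exact formulas are asymptotic, and the example in Sec. III C shows that coherent decompositions are not always optimal at finite $J$. We have not evaluated $c$ or shown that $E_C-E_F\to0$. Exact limits for fixed $J$, for $J\propto N$, and for broad distributions of $J$ remain open.

## Appendix A: Derivation of Eqs. (7) and (13)

For $0\le L<L_1=\min(A,B)$, define

$$f_L=(-1)^{J+j_1+j_2}\sqrt{(2L+1)AB}\begin{Bmatrix}J&j_1&j_2\\j_1&J&L\end{Bmatrix},\qquad\ell^2=\frac{\Pi}{4C^2}=\frac{\kappa AB}{4C},$$

and set $f_{L_1}=0$. The length $\ell$ is twice the height over the side $C/2$, and $\kappa\lesssim\ell\le\min(A,B)$. The definitions and $6j$ orthogonality give

$$\sigma\lambda_L^2=\frac{\sqrt A}{8(2L+1)}\frac{\kappa f_L^2}{\ell},\qquad\sum_Lf_L^2=\frac{AB}C=\frac{4\ell^2}\kappa.\tag{A1}$$

The channel preserves the trace and maps $\mathbb 1$ to $(A/B)\mathbb 1$. By interpolation, $\lambda_L^2\le A/B$, which means $f_L^2\le2L+1$.

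Taking $t=A/B$ or $t=0$ in Eq. (6) gives

$$\Gamma\le\frac A{\max(B,C)}\le\min\Big(2,\frac{\sqrt\kappa}{4\sigma}\Big).$$

We may therefore assume that $\sigma\ge1$ and that $\kappa$ exceeds a large universal constant. Since $\sigma^2=C^2\ell^2/(4A^3)$, we then have $C^2\ge4\ell$.

**Recurrence.** The $6j$ recurrence in $L$ [21] reads

$$\alpha_{L+1}f_{L+1}+\alpha_Lf_{L-1}=(\xi_L+\xi_{L+1})f_L,\tag{A2}$$

where

$$\alpha_L^2=4L^2e_L,\qquad e_L=\frac{(A^2-L^2)(B^2-L^2)}{C^2(4L^2-1)},\qquad\xi_L=\frac{C^2-A^2-B^2+2L^2}{2C}.$$

The diagonal coefficient of the recurrence in $j_2$ [21] gives the first moment

$$\frac C{AB}\sum_LL(L+1)f_L^2=\frac{\Pi-2(A^2+B^2+C^2)+3}{8(C^2-1)}\le\ell^2 .$$

By Cauchy–Schwarz, $\sum_L(2L+1)f_L^2\lesssim\ell^3/\kappa$.

We analyze Eq. (A2) with a Turán-type quadratic form and Prüfer variables, which are standard tools for Jacobi matrices [22]. Put

$$D_L=\alpha_L^2-\xi_L^2=\ell^2-L^2+e_L,\qquad y_L=\alpha_Lf_{L-1}-\xi_Lf_L,\qquad s_L=y_L^2+D_Lf_L^2 .$$

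The functions $e_L$, $\alpha_L$ and $D_L$ decrease for real $L\in[1,L_1]$, and $e_L\lesssim\ell^4/(\kappa L)^2$.

Equation (A2) implies $s_{L+1}=y_L^2+D_{L+1}f_L^2$. Since $s_{L_1}=0$,

$$s_L=\sum_{k\ge L}(2k+1+e_k-e_{k+1})f_k^2\lesssim\frac{\ell^3}\kappa+\frac{\ell^4}{\kappa^2L}.\tag{A3}$$

The second term comes from $f_k^2\le2k+1$ and summation by parts.

**Small ranks.** For $1\le L<\ell/2$ we have $D_L\gtrsim\ell^2$, so $f_L^2\le s_L/D_L\lesssim\ell/\kappa+\ell^2/(\kappa^2L)$. For $L\le\ell/\kappa$ we use $f_L^2\le2L+1$ instead. Together these give

$$f_L^2\lesssim\ell/\kappa\qquad(0\le L<\ell/2).\tag{A4}$$

**Approach to the turning point.** Let $L_t$ be the last index with $D_L>0$, and put $X=\alpha_{L_t}$. Then $L_t^2\le\ell^2(1+O(\kappa^{-2}))$ and $X\lesssim\ell^2/\kappa$. For $\ell/2\le L\le L_t$,

$$\ell\le D_L-D_{L+1}\lesssim\ell,\qquad X\le\alpha_L\le\sqrt{D_L}+X+D_L/C.\tag{A5}$$

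The first estimate uses $|de_L/dL|\lesssim(A^2+B^2)/(C^2L)+e_L/L$ and $A^2+B^2\lesssim\Pi$. The second uses $|\xi_L-\xi_{L_t}|\le D_L/C$.

Set $D_*=c_0[\ell+(\ell X)^{2/3}]$, with $c_0$ large enough that each step in Eq. (A5) is at most $D_*/2$. For large $\kappa$, we have $D_*<D_{\lceil\ell/2\rceil}\asymp\ell^2$. Let $L_*$ be the first index with $D_L<D_*$, so that $D_{L_*}\ge D_*/2$.

For $\ell/2\le L\le L_*$, define

$$Z_L=D_L^{1/4}f_L+iD_L^{-1/4}y_L,\qquad e^{i\beta_L}=\frac{\xi_L+i\sqrt{D_L}}{\alpha_L},\qquad\theta_L=1-\frac{D_{L+1}}{D_L}.$$

Then $|Z_L|^2=s_L/\sqrt{D_L}>0$. For $L<L_*$, Eq. (A2) becomes

$$Z_{L+1}=e^{i\beta_{L+1}}\big(D_{L+1}^{1/4}f_L+iD_{L+1}^{-1/4}y_L\big).$$

With $\zeta_L=Z_L/\bar Z_L$, it follows that

$$\ln\frac{|Z_{L+1}|^2}{|Z_L|^2}=-\frac{\theta_L}2\operatorname{Re}\zeta_L+O(\theta_L^2),\qquad\zeta_{L+1}=e^{2i\beta_{L+1}}\zeta_L+O(\theta_L).$$

The second relation gives $\theta_L\zeta_L=v_L(\zeta_{L+1}-\zeta_L)+O(\theta_L|v_L|)$, where

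$$v_L=\frac{\theta_L}{e^{2i\beta_{L+1}}-1}=-\frac{\theta_L}2\Big(1+\frac{i\xi_{L+1}}{\sqrt{D_{L+1}}}\Big).$$

By Eq. (A5) and $C^2\ge4\ell$, we have $|v_L|\lesssim R(D_L)$ with $R(D)=\sqrt{\ell/D}+\ell XD^{-3/2}$. Therefore

$$\sup_L|v_L|\lesssim1,\qquad\sum_L\theta_L^2\lesssim\sum_L\theta_L|v_L|\lesssim\int_{D_*/2}^\infty R(D)\frac{dD}D\lesssim1 .$$

Both $\operatorname{Re}v_L$ and $(\operatorname{Im}v_L)^2$ are rational functions of $L$ of bounded degree, and $\operatorname{Im}v_L$ changes sign at most once. The real and imaginary parts thus have a bounded number of monotone pieces, so $v_L$ has total variation $O(1)$. Summation by parts now shows that $\ln|Z_L|$ changes by $O(1)$ over the whole range.

At $L=\lceil\ell/2\rceil$, Eq. (A3) gives $|Z_L|^2\lesssim\ell^2/\kappa$. Beyond $L_*$ we use that $s_L$ is nonincreasing. With $\tilde D_L=\max(D_L,D_*)$, we obtain

$$\ell\sum_{k\ge L}f_k^2\le s_L\lesssim\frac{\ell^2}\kappa\sqrt{\tilde D_L}\qquad(L\ge\ell/2).\tag{A6}$$

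**The turning point and beyond.** We claim that

$$f_L^2\lesssim\frac{\ell^2}{\kappa\sqrt{\tilde D_L}}\qquad(L\ge\ell/2).\tag{A7}$$

For $L\le L_*$, this follows from $f_L^2\le s_L/D_L$. If $X<\sqrt\ell$, then $D_*\asymp\ell$, and Eq. (A6) also covers $L>L_*$.

Suppose now that $X\ge\sqrt\ell$, so that $D_*^{3/2}\asymp\ell X$. For $L_*<L\le L_t$ we have $|\xi_L|\le\alpha_L$, and hence $s_L\ge\alpha_L^2(|f_L|-|f_{L-1}|)^2$. There are at most $D_*/\ell$ such steps. The total change in $|f_L|$ is therefore at most

$$\frac{D_*\sqrt{s_{L_*}}}{\ell X}\asymp\sqrt{s_{L_*}/D_*},$$

which proves Eq. (A7) up to $L_t$.

For $L>L_t$ we have $|\xi_L|\ge\alpha_L$. Moreover, $\xi_L$ cannot change sign there, since $D\ge0$ at a zero of $\xi$. Starting from $f_{L_1}=0$, backward induction in Eq. (A2) gives $|f_L|\le|f_{L-1}|$. This completes the proof of Eq. (A7).

**The two bounds.** Equations (A1), (A4) and (A7) give, for a universal $c_1$,

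$$\sigma\lambda_L^2\le c_1\begin{cases}\sqrt A/(2L+1),&L<\ell/2,\\ \sqrt{A/\tilde D_L},&L\ge\ell/2.\end{cases}\tag{A8}$$

Take $t=c_1/\sigma$ in Eq. (6). In the first range, only ranks with $2L+1\le\sqrt A$ contribute, for a total of $O(1/\sigma)$. In the second range, only the tail with $\tilde D_L\le A$ contributes, and its total is $O(1/\sigma)$ by Eqs. (A1) and (A6). This proves Eq. (7).

The ratios $\ell/A$ and $\ell/B$ are sines of angles of the triangle, so along a regular sequence they stay away from 1. Hence $X$ is at least a fixed multiple of $AB/C=4\ell^2/\kappa$. If $B\ge C$, then $\ell^2\ge\kappa A/4$, so $D_*/A$ grows at least like $\kappa^{1/3}$. Equation (A8) now gives Eq. (13).

## Appendix B: Clebsch–Gordan coefficients near the highest weight

**All triples.** The operator $\hat j_{1z}$ changes $J$ by at most one. Its matrix elements [14] give the variance of $m_1$ in $|J,M\rangle$:

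$$\operatorname{Var}(m_1)=\sum_\pm\frac{[(A\pm1)^2-4M^2]\,\Pi(A\pm1,B,C)}{64A(A\pm1)^2(A\pm2)}.$$

The lower-sign term is absent when $|M|=J$. Since $\Pi(A\pm1,B,C)\le4\Pi$, the variance is $O((r+1)\sigma^2)$ for $M=J-r$.

By Cauchy–Schwarz, a distribution $\pi$ on a unit lattice obeys $\sum_m\sqrt{\pi(m)}\lesssim(1+\operatorname{Var})^{1/4}$. Hence every unit vector supported on $r\le K$ satisfies

$$\|\Psi\|_1\le c_K\sqrt{1+\sigma},\qquad E(\psi)\le2\ln\|\Psi\|_1\le\ln(1+\sigma)+2\ln c_K .$$

**Regular sequences.** First, $B,C=o(A\sigma)$. If $B$ and $C$ are within a factor of two, this follows from $A\sigma=\sqrt{\kappa BC}/4$. Otherwise both are at most $2A$, and it follows from $\sigma\to\infty$.

Fix $r$ and let $M=J-r$. In the highest-weight vector $|M,M\rangle$, the coefficients have signs $(-1)^{j_1-m_1}$ and squares [14]

$$\pi(m_1)\propto\frac{(j_1+m_1)!}{(j_2-m_2)!}\,\frac{(j_2+m_2)!}{(j_1-m_1)!},\qquad m_2=M-m_1 .$$

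Each fraction is a product of positive linear functions of $m_1$, so $\pi$ is log-concave. With $t=m_1+\frac12-z_1$ and $t'=t+r+\frac12$,

$$\ln\frac{\pi(m_1+1)}{\pi(m_1)}=\ln\frac{h^2-2z_1t-t^2}{h^2+2z_2t'-t'^2}=-\frac t{\sigma^2}+o(1/\sigma),$$

uniformly for bounded $t/\sigma$. We sum this relation and control the tails by log-concavity. This shows that $\sigma\pi$ converges uniformly to the standard normal density in $x$, with an envelope $O(e^{-|x|})$. All moments converge, so the orthonormal polynomials of $\pi$ converge coefficientwise to $\mathrm{He}_r/\sqrt{r!}$.

Because $\hat j_{1z}$ changes the total spin by at most one, polynomials in $\hat j_{1z}$ of degree at most $r$ map $|M,M\rangle$ into the span of $|M,M\rangle,\dots,|M+r,M\rangle$. The map is onto, since $\pi$ has at least $r+1$ support points. Thus $|J,M\rangle$ is the degree-$r$ orthonormal polynomial applied to $|M,M\rangle$. The Condon–Shortley convention makes its leading coefficient positive. This proves Eq. (17).

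## Appendix C: Distribution of the local angular momenta

Assume $J\to\infty$ and $J/n\to0$. Put $\eta=n/N$ and $\Lambda=\ln(\nu/A)\to\infty$. Represent the triangle by vectors

$$\mathbf r_1=\eta\mathbf R+\mathbf v,\qquad\mathbf r_2=(1-\eta)\mathbf R-\mathbf v,\qquad\mathbf R=(A/2)\hat z,$$

with $|\mathbf r_1|=B/2$, $|\mathbf r_2|=C/2$ and uniformly random azimuth. Then

$$h^2=v_x^2+v_y^2,\qquad4|\mathbf v|^2=(1-\eta)B^2+\eta C^2-\eta(1-\eta)A^2.\tag{C1}$$

**Second moment.** The operator $\hat{\mathbf j}_1-\eta\hat{\mathbf J}$ equals $\sum_ic_i\hat{\mathbf s}_i$, with $\sum_ic_i=0$ and $\sum_ic_i^2=4\nu$. In a PI state, its square has mean $4\nu(\frac34-\langle\hat{\mathbf s}_1\cdot\hat{\mathbf s}_2\rangle)\le6\nu$. This square differs from $|\mathbf v|^2$ by at most $1/4$. So $\langle|\mathbf v|^2\rangle\lesssim\nu$, and the event $|\mathbf v|>\Lambda\sqrt\nu$ has probability $O(\Lambda^{-2})$.

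**Gaussian limit.** Outside that event, $B=o(n)$ and $C=o(N)$. Stirling's formula gives

$$d_n^{j_1}=(1+o(1))\frac{2^{n+1}B}n\sqrt{\frac2{\pi n}}\;e^{-(n+1)I(B/(n+1))},$$

where $I(s)=\frac{1+s}2\ln(1+s)+\frac{1-s}2\ln(1-s)$. The other two multiplicities have the same form.

The function $\mathbf s\mapsto I(|\mathbf s|)$ has Hessian $\mathbb 1+o(1)$ near the origin. Expand the exponent of $w_J(b)$ about the point $\mathbf r_1/(n+1)=\mathbf r_2/(N-n+1)$, which lies at $|\mathbf v|=o(1)$. The linear term vanishes and the constant term is $O(A^2/N^2)$. Thus, uniformly,

$$w_J(b)=(1+o(1))\frac{\pi BC}A\,\frac{e^{-(1+o(1))|\mathbf v|^2/(2\nu)}}{(2\pi\nu)^{3/2}}.\tag{C2}$$

In bipolar coordinates, $d^3v=(\pi BC/A)\,dj_1dj_2$ after integration over the azimuth. On compact subsets of $\{h>0\}$ in the variable $\mathbf v/\sqrt\nu$,

$$\frac1\kappa=\frac{BC}{16Ah^2}=O\Big(\frac{\eta A}\nu+\frac1{\sqrt\nu}+\frac1A\Big)\to0,\qquad\sigma^2=\frac{h^2}A\to\infty .$$

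Across a unit cell in $(j_1,j_2)$, the quantities $B$, $C$ and $h$ therefore change by factors $1+o(1)$. By Eq. (C1), $|\mathbf v|^2/\nu$ changes by $o(1)$. So Eq. (C2) defines a Riemann sum, and $\mathbf v/\sqrt\nu\to\mathbf g$ in distribution. Skorokhod's representation theorem makes the convergence almost sure.

Every subsequence has a further subsequence along which $\eta A/\sqrt\nu$ and $(1-\eta)A/\sqrt\nu$ converge in $[0,\infty]$. Along it the three angles converge, and a right angle occurs only for a null set of $\mathbf g$. The triples are thus almost surely regular.

**Uniform integrability.** Place a square of half-width $1/8$ around each allowed $(j_1,j_2)$ with $|\mathbf v|\le\Lambda\sqrt\nu$. On this square, $B$, $C$ and every factor of $\Pi$ change by at most a factor of two, and $|\mathbf v|^2/\nu$ changes by $o(1)$. Comparing Eq. (C2) with a Gaussian integral over a cylinder gives, for all $\delta>0$,

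$$\Pr\big(h^2\le\delta\nu,\ |\mathbf v|\le\Lambda\sqrt\nu\big)\lesssim\delta.\tag{C3}$$

Now write

$$\ln(1+\sigma)-\tfrac12\ln(\nu/A)=\ln\big(e^{-\Lambda/2}+h/\sqrt\nu\big).$$

Its upper tail is controlled by the second moment. Its lower tail is controlled by Eq. (C3), apart from a contribution $O(\Lambda\cdot\Lambda^{-2})$ from the excluded event. It is therefore uniformly integrable.

Finally, suppose $J\ll n^{1/4}$. Then $B/(2\sqrt\nu)=|\mathbf v|/\sqrt\nu+o(1)$ and $B\ge2h$. Equation (C3) gives $\langle1/B\rangle\lesssim\nu^{-1/2}$. Together with the second moment, this makes $\ln[B^2/(4\nu)]$ uniformly integrable, as used in Sec. V B.

## References

[1] B. A. Chase and J. M. Geremia, Phys. Rev. A **78**, 052101 (2008).

[2] T.-W. Kuo and H.-K. Lau, Phys. Rev. A **112**, 052402 (2025); arXiv:2504.07447.

[3] P. Horodecki, R. Horodecki, and M. Horodecki, Acta Phys. Slovaca **48**, 141 (1998).

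[4] E. R. Livine and D. R. Terno, Phys. Rev. A **72**, 022307 (2005).

[5] A. Moharramipour, L. A. Lessa, C. Wang, T. H. Hsieh, and S. Sahu, arXiv:2406.08542; Y. Li, F. Pollmann, N. Read, and P. Sala, arXiv:2406.08567.

[6] S. Zeng, arXiv:2607.12710; S. Mo, E. Altman, and S. J. Garratt, arXiv:2610.00826.

[7] K. K. Manne and C. M. Caves, arXiv:quant-ph/0506151.

[8] G. Adesso and K. Fang, arXiv:2612.26557.

[9] G. Adesso, arXiv:2608.01909; Y. Gao and G. Adesso, arXiv:2611.22915.

[10] E. H. Lieb and J. P. Solovej, Acta Math. **212**, 379 (2014).

[11] T. Aschieri, B. Ruba, and J. P. Solovej, arXiv:2404.04133.

[12] O. Giraud, P. Braun, and D. Braun, Phys. Rev. A **78**, 042112 (2008).

[13] P. M. Hayden, M. Horodecki, and B. M. Terhal, J. Phys. A **34**, 6891 (2001).

[14] D. A. Varshalovich, A. N. Moskalev, and V. K. Khersonskii, *Quantum Theory of Angular Momentum* (World Scientific, 1988).

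[15] M. Fukuda and G. Gour, arXiv:1502.06411.

[16] I. I. Hirschman, Am. J. Math. **79**, 152 (1957); W. Beckner, Ann. Math. **102**, 159 (1975); I. Białynicki-Birula and J. Mycielski, Commun. Math. Phys. **44**, 129 (1975).

[17] P.-L. Lions, Ann. Inst. H. Poincaré C **1**, 109 (1984).

[18] C. D. Sogge, Duke Math. J. **53**, 43 (1986).

[19] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005).

[20] E. M. Rains, Phys. Rev. A **60**, 179 (1999).

[21] K. Schulten and R. G. Gordon, J. Math. Phys. **16**, 1961 (1975).

[22] J. Dombrowski and P. Nevai, SIAM J. Math. Anal. **17**, 752 (1986); A. Kiselev, Y. Last, and B. Simon, Commun. Math. Phys. **194**, 1 (1998).
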